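\documentclass{amsart}
\usepackage{amssymb}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\pa{\partial}
\newcommand\ep{\epsilon}
\newcommand\im{\operatorname{Im}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\dist{\operatorname{dist}}
\newcommand\Hb{H_{\mathrm b}}
\newcommand\Diffb{\mathrm{Diff}_{\mathrm b}}
\newcommand\CIc{C_c^\infty}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cI{\mathcal{I}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cX{\mathcal{X}}
\newcommand\bL{\mathbf{L}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
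\numberwithin{equation}{section}

\begin{document}
\title[Growth of the resolvent near zero energy]{Exact growth of the resolvent near zero energy on asymptotically conic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact order of growth, as $\sigma\to0$, of the outgoing inverse of a formally self-adjoint family $P+\sigma Q-\sigma^2$ on an asymptotically conic space, acting between variable order b-Sobolev spaces. The weight is any real number, the dimension is any $n\geq2$, and nothing is assumed about the nullspace of $P$.
\end{abstract}
\maketitle

\section{Introduction and results}

The subject of this paper is the size of the low energy resolvent when it is not uniformly bounded. There are two causes of growth, and both are visible for $(\Delta+V-\sigma^2)^{-1}$ on $\RR^3$. One is the choice of weights: even the free resolvent of a test function has size $|z|^{-1}$ out to distance $|\sigma|^{-1}$. The other is a decaying zero energy solution, which for rapidly decaying $V$ produces the singularities $\sigma^{-1}$ and $\sigma^{-2}$ of Jensen and Kato \cite{JK}. Vasy \cite{V1} proved a uniform estimate on asymptotically conic spaces when both causes are excluded. We drop both restrictions and prove matching upper and lower bounds.

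Let $X$ be a compact connected manifold of dimension $n\geq2$ with non-empty boundary, and let $x=1/r$ be a boundary defining function. Let $g$ be a metric on $X^\circ$ which near $\pa X$ differs from the cone $dr^2+r^2h$ by a symbol of order $-\delta$, where $0<\delta<1$ may be arbitrarily small. In the notation of \cite{V1}, we consider
\begin{equation}\label{eq:P}
\begin{gathered}
P(\sigma)=P+\sigma Q-\sigma^2,\\
P-\Delta_g-x^2V_0\in S^{-2-\delta}\Diffb^2(X),\qquad Q\in S^{-2-\delta}\Diffb^1(X),
\end{gathered}
\end{equation}
with $P$ elliptic, $P$ and $Q$ formally self-adjoint, and $V_0\in C^\infty(X)$ real. We require
$$
\Lambda^2:=\Delta_h+V_0|_{\pa X}+\tfrac{(n-2)^2}4\geq0,
$$
which is automatic if $V_0=0$. Let $\Lambda\geq0$ be the square root, $\nu_0$ its least eigenvalue, and $\cI=\pm\operatorname{spec}\Lambda$ the set of indicial roots.

Let $\Hb^{s,l}$ be the b-Sobolev space of variable order $s$ and weight $l$, normalized by $\Hb^{0,l}=x^lL^2(dg)$, and write
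$$
a=l+1.
$$
On the b-cosphere bundle, the geodesic flow of the cone has a source at the direction $dx/x$ and a sink at $-dx/x$. We call $s$ \emph{admissible for $a$} if near $\pa X$ it is non-increasing along this flow, is $>\frac12-a$ at the source, and is $<\frac12-a$ at the sink. An example is $\frac12-a+c\cos\vartheta$, where $c>0$ and $\vartheta$ is the angle with $dx/x$. The map we study is
\begin{equation}\label{eq:map}
P(\sigma):\{u\in\Hb^{s,l}:\ P(\sigma)u\in\Hb^{s-1,l+2}\}\to\Hb^{s-1,l+2}.
\end{equation}
By \cite[Theorems~1.1 and 4.5]{V1}, its inverse is uniformly bounded as $\sigma\to0$ if $n\geq3$, $V_0=0$, $|a|<\nu_0=\frac{n-2}2$, and $P$ is injective on $\Hb^{\infty,l}$.

In general the answer depends on three numbers, defined by zero energy equations alone. Given $f\in\CIc(X^\circ)$, a \emph{formal solution with source $f$} is a formal Laurent series $U=\sum_{k\geq k_0}\sigma^ku_k$, $u_k\in C^\infty(X^\circ)$, with $P(\sigma)U=f$. It is \emph{homogeneous} if $f=0$. It \emph{has rate $\gamma$} if
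$$
u_k=O(r^{k-\gamma-(n-2)/2})\quad\text{for each }k.
$$
Let $\Gamma$ be the set of rates of homogeneous formal solutions $u_0+\sigma u_1+\cdots$ with $u_0\neq0$. We define:
\begin{itemize}
\item $\mu=\sup\Gamma$;
\item $\kappa=0$ if $\mu\in\Gamma$, and $\kappa=1$ otherwise;
\item $m\geq0$ as the least integer such that every $f\in\CIc(X^\circ)$ is the source of a formal solution $\sum_{k\geq-m}\sigma^ku_k$ which has rate $-\gamma$ for all $\gamma\notin\Gamma$.
\end{itemize}
We show in Section~\ref{sec:formal} that $\mu$ and $m$ are finite, that $\mu\in\cI+\ZZ$, and that $\kappa=0$ unless $\mu\in\ZZ$. With $T=\log(1/|\sigma|)$, put
\begin{equation}\label{eq:AB}
A=|\sigma|^{-m}+|\sigma|^{-2\mu}T^{q},\qquad B=|\sigma|^{-\mu}T^{-\kappa},\qquad
q=\begin{cases}0,&\mu\notin\ZZ,\\1-2\kappa,&\mu\in\ZZ,\end{cases}
\end{equation}
and let $p=\max(m,2\mu)$ be the power of $|\sigma|^{-1}$ in $A$.

\begin{thm}\label{thm:main}
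Let $l\in\RR$, and let $s$ be admissible for $a=l+1$. There is $\sigma_0>0$ such that \eqref{eq:map} is invertible for $0<|\sigma|\leq\sigma_0$, $0\leq\arg\sigma\leq\frac\pi2$. The limit
$$
P_*f=\lim_{\sigma\downarrow0}A^{-1}P(\sigma)^{-1}f,\qquad f\in\CIc(X^\circ),
$$
exists in $C^\infty(X^\circ)$, does not depend on $s,l$, and defines a non-zero operator. Uniformly for $\sigma$ as above,
\begin{equation}\label{eq:main}
\|P(\sigma)^{-1}\|_{\Hb^{s-1,l+2}\to\Hb^{s,l}}\ \asymp\ T^{\eta/2}A+|\sigma|^{-|a|}B+T^{j}.
\end{equation}
Here $j=0$ if $a\notin\cI$, $j=1$ if $0\neq a\in\cI$, and $j=2$ if $0=a\in\cI$. Further, $\eta=0$ if $P_*$ (or its formal adjoint, when $a<0$) maps $\CIc(X^\circ)$ into $\Hb^{\infty,|a|-1}$, and $\eta=1$ otherwise.
\end{thm}

\begin{rem}
The function $A$ is the size of $P(\sigma)^{-1}$ between compact sets, and $B$ measures the wave radiated by a compactly supported source. The factor $T^{\eta/2}$ matters only at $|a|=p-\mu$. For smaller $|a|$ the proof gives $\eta=0$, and for larger $|a|$ the second term dominates.
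\end{rem}

\begin{rem}
The other three quadrants reduce to this one by replacing $Q$ by $-Q$ and by complex conjugation. Neither operation changes $\mu,\kappa,m$. Conjugation interchanges the conditions at the source and the sink.
\end{rem}

For a trivial nullspace we recover Vasy's estimate and obtain the rate for all remaining weights.

\begin{cor}\label{cor:regular}
If $\nu_0>0$ and $P$ is injective on $\Hb^{\infty,-1}$, the norm in \eqref{eq:main} is comparable to $1$ for $|a|<\nu_0$, to $T$ for $|a|=\nu_0$, and to $|\sigma|^{\nu_0-|a|}$ for $|a|>\nu_0$.
\end{cor}

For spectral families the three numbers can be read off from the nullspace. The \emph{exponent} of a non-zero polynomially bounded solution of $Pu=0$ is the supremum of all $b$ with $u=O(r^{-b-(n-2)/2})$. Let $\cE\subset\cI$ be the set of exponents that occur.

\begin{cor}\label{cor:spectral}
Let $Q=0$. Then $\mu=1-\dist(1,\cE)$. One has $\kappa=1$ exactly when $\mu=1$, or when $\mu=0$ and all non-zero solutions of size $O(r^{-(n-2)/2})$ have exponent $>2$. If $0$ is an $L^2$-eigenvalue, then $m=2$ and $-P_*$ is the eigenprojection. Otherwise $m=0$, and if $\mu>0$ then $\eta=1$ at $|a|=\mu$.
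\end{cor}

For instance, on an asymptotically Euclidean $3$-manifold with $V_0=0$, a half-bound state and no bound state, the rates are $|\sigma|^{-1}$, $|\sigma|^{-1}T^{1/2}$ and $|\sigma|^{-1/2-|a|}$ for $|a|$ less than, equal to and greater than $\frac12$. For $\Delta_g$ on a surface they are $T^2$ for $a=0$ and $|\sigma|^{-|a|}$ for $a\neq0$. When $Q\neq0$, the familiar bound $|\sigma|^{-2}$ can fail.

\begin{prop}\label{prop:index}
If $P$ has $d$ negative eigenvalues, counted with multiplicity, then $p\leq2+2d$. On $\RR^n$, $n\geq11$, there are real $V,Q\in\CIc$ for which $\Delta+V+\sigma Q-\sigma^2$ has $d=1$ and $p=4$.
\end{prop}

We next compare with earlier work. Uniform bounds for long range metrics were proved by Bony and H\"afner \cite{BH} and, with optimal symmetric weights, by Bouclet and Royer \cite{BR}. The sequel \cite{V2} to \cite{V1} gives uniform bounds in Lagrangian spaces, again for a trivial nullspace and weights in the indicial gap, and discusses a simple case with nullspace. In \cite[Section~7]{V1} a nullspace is allowed for spectral families with $n\geq5$ and restricted weights. It is also allowed there for $n=3$ with a Euclidean end, provided the $\sigma$-dependent perturbation annihilates it. Zero energy bound states of wave operators on Kerr spacetimes are treated by H\"afner, Hintz and Vasy \cite{HHV} and, under assumptions of mode stability type, by Hintz \cite{H}. Those operators are not elliptic, and we do not consider them.

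For $Q=0$, expansions at a singular threshold are given in \cite{JK,JN} on Euclidean space, and by Wang \cite{W} and Guillarmou and Hassell \cite{GH} on conic ends. For compactly supported perturbations see M\"uller and Strohmaier \cite{MS} and Christiansen and Datchev \cite{CD}. These works go beyond the leading term, under stronger assumptions at infinity. What is new in Theorem~\ref{thm:main} is the two-sided bound for the whole class \eqref{eq:P}, with every $\delta>0$, every weight, and no condition on how $Q$ acts on the nullspace.

The only input from \cite{V1} is its symbolic estimate, which disposes of the region $r\gg|\sigma|^{-1}$ in Section~\ref{sec:symbolic}. At $r\sim|\sigma|^{-1}$ the equation is modelled by Bessel's equation on the exact cone, as in \cite{GH,V2}. The main point, proved in Section~\ref{sec:formal}, is that the homogeneous formal solutions determine a \emph{Lagrangian} subspace of the Bessel solutions. This is a version, for Keldysh's Jordan chains, of the boundary pairing argument of Melrose \cite[Chapter~6]{M}. Outgoing solutions have non-zero flux, so they are transversal to every Lagrangian subspace. This is why no non-degeneracy hypothesis is needed. Section~\ref{sec:normal} turns transversality into estimates, Section~\ref{sec:proof} proves the theorem, and Section~\ref{sec:states} proves the corollaries and Proposition~\ref{prop:index}.

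\section{Background}\label{sec:background}

Put $t=\log r$. After changing $x$ on a compact set, $\{t\geq0\}=[0,\infty)\times\pa X$. Choose $0<\varrho\in r^{(n-2)/2}(1+S^{-\delta})$ so that the density $r^{-2}\varrho^{-2}dg$ equals $dt\,dh$ there. Pairings on $X$ are taken with this density and are linear in the first slot. We work with
$$
L(\sigma)=r^2\varrho P(\sigma)\varrho^{-1}=L+\sigma L_1-\sigma^2r^2.
$$
The operators $L,L_1$ are symmetric, and
$$
L-L_0\in S^{-\delta}\Diffb^2,\qquad L_1\in S^{-\delta}\Diffb^1,\qquad L_0=-\pa_t^2+\Lambda^2.
$$
Let $H^{s,a}$, with norm $\|\cdot\|_{s,a}$, be $r^{-a}$ times the b-Sobolev space for the new density. Then \eqref{eq:map} becomes
$$
L(\sigma):\cX^{s,a}=\{v\in H^{s,a}:L(\sigma)v\in H^{s-1,a}\}\to H^{s-1,a},
$$
and having rate $\gamma$ means $u_k=O(r^{k-\gamma})$.

Complex conjugation turns the adjoint problem, for $L(\bar\sigma)$ on $H^{1-s,-a}$, into the problem for the \emph{conjugate family} $\bar L+\sigma\bar L_1-\sigma^2r^2$ with an order admissible for $-a$. That family has the same $\mu,\kappa,m$, so all our results apply to the adjoint too.

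Unless stated otherwise, $0\leq\arg\sigma\leq\frac\pi2$ and $|\sigma|>0$ is small. Implicit constants are independent of $\sigma$, and $\ep>0$ is small and may decrease from line to line. We write $\rho=|\sigma|r=e^{t-T}$. The cutoff $\chi=\chi(\rho)$ is non-increasing, equals $1$ for $\rho\leq1$, and vanishes for $\rho\geq2$. The cutoff $\theta(t)$ vanishes for $t\leq0$ and equals $1$ for $t\geq1$. For fixed $R$, the operator $L(\sigma)$ is uniformly b-elliptic with bounded coefficients on $\rho\leq R$, and we use local elliptic estimates there freely.

Let $\cA^b=H^{\infty,b}\subset r^{-b}L^\infty$, $\cA^{b-}=\bigcap_{b'<b}\cA^{b'}$ and $\cA^{b+}=\bigcup_{b'>b}\cA^{b'}$. We need two standard facts \cite{LM,M}, both obtained by inverting $L_0$ with the Fourier transform in $t$. By a polynomial we mean one in $t$ whose coefficients are finite sums of eigenfunctions of $\Lambda$.
\begin{itemize}
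\item[(Z1)] For $b\notin\cI$, $L:H^{k+2,b}\to H^{k,b}$ is Fredholm. Its range is the annihilator of $\Ker L\cap\cA^{-b}$.
\item[(Z2)] If $u\in\cA^{b'}$, $Lu\in\cA^b$ and $[b',b]\cap\cI=\emptyset$, then $u\in\cA^b$. If $u\in\cA^{b-}$ and $Lu\in\theta r^{-b}\psi+\cA^{b+}$ with $\psi$ a polynomial, then $u\in\theta r^{-b}\phi+\cA^{b+}$ for a polynomial $\phi$ with $L_0(r^{-b}\phi)=r^{-b}\psi$.
\end{itemize}
We also need unique continuation from infinity. The proof is the usual Carleman argument; compare \cite[Section~17.2]{Ho}.

\begin{lemma}\label{lem:uc}
$L$ is injective on $\cA^b$ for all large $b$.
\end{lemma}

\begin{proof}
The nullspaces are finite dimensional and decrease with $b$. So it suffices to show that a null solution $v\in\bigcap_b\cA^b$ vanishes. Divide $L$ by the coefficient of $-\pa_t^2$, and straighten the gradient flow of $t$ for the metric given by the principal symbol. This change of variables preserves $t$ and differs from the identity by $S^{-\delta}$. The equation becomes $(-\pa_t^2+D(t))v=E_1v$, where $E_1\in S^{-\delta}\Diffb^1$, $D(t)$ is symmetric on $L^2(\pa X)$, and $D(t)-\Lambda^2$ has coefficients in $S^{-\delta}$.

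Let $\varphi=t+e^{-\delta t/2}$ and $w=e^{\tau\varphi}\theta(t-t_0)v$. Conjugating $-\pa_t^2+D$ by $e^{\tau\varphi}$ gives $S+K$, with $S=-\pa_t^2+D-\tau^2\varphi'^2$ symmetric and $K=\tau(2\varphi'\pa_t+\varphi'')$ skew. Thus $\|(S+K)w\|^2\geq\|Sw\|^2+\la[S,K]w,w\ra$, where
$$
[S,K]=-4\tau\pa_t\varphi''\pa_t+4\tau^3\varphi'^2\varphi''-\tau\varphi''''-2\tau\varphi'D'.
$$
Pairing $Sw$ with $\tau\varphi''w$ gives $\tau\int\varphi''|\nabla w|^2\lesssim\|Sw\|^2+\tau^3\int\varphi''|w|^2$. Since $e^{-\delta t}=o(\varphi'')$, for large $t_0$ and $\tau$ we get
$$
\int\varphi''(\tau|\nabla w|^2+\tau^3|w|^2)\lesssim\|(S+K)w\|^2.
$$
The contribution of $E_1$ to the right side can be absorbed, and that of the cutoff is $O(e^{2\tau\varphi(t_0+1)})$. Letting $\tau\to\infty$ shows that $v=0$ for $t>t_0+1$. Local unique continuation gives $v=0$.
\end{proof}

Fix $N\notin\cI$, $N>\nu_0$, such that $L$ is injective on $\cA^{N-1}$. By (Z1), $L$ is surjective on $\cA^b$ for $b\leq1-N$, $b\notin\cI$. We are free to increase $N$.

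\section{Symbolic estimate}\label{sec:symbolic}

In our notation, the results we use from \cite{V1} are as follows.

\begin{prop}\label{prop:vasy}
Let $a\in\RR$, and let $s$ be admissible for $a$.
\begin{enumerate}
\item The Schwartz functions $\dot C^\infty(X)$ are dense in $\cX^{s,a}$ for the graph norm.
\item For every $M$, uniformly for $|\sigma|\leq1$, $\im\sigma^2\geq0$, and $v\in\dot C^\infty(X)$,
$$
\|v\|_{s,a}\lesssim\|(L-\sigma^2r^2)v\|_{s-1,a}+\|v\|_{-M,a}.
$$
\item Let $\sigma>0$ and $0<K\leq1$, with $s-K>\frac12-a$ at the source. If $v\in H^{s-K,a}$ and $L(\sigma)v\in H^{s-1,a}$, then $v\in H^{s,a}$.
\end{enumerate}
\end{prop}

Part (1) is in \cite[Section~1]{V1}. Parts (2) and (3) are Proposition~3.5 and Remark~3.4 there, with non-real $\sigma$ treated at the end of the proof of Proposition~3.1. These are principal symbol computations, in which neither $n\geq3$ nor the nullspace enters. The term $x^2V_0$ is absorbed in the error.

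\begin{lemma}\label{lem:far}
For $M$ large, and then $R$ large, all $v\in\cX^{s,a}$ satisfy
$$
\|v\|_{s,a}\lesssim\|L(\sigma)v\|_{s-1,a}+\|\chi(\rho/R)v\|_{-M,a}.
$$
\end{lemma}

\begin{proof}
The term $\sigma L_1$ is absorbed in (2) because $\sigma$ is small, and (1) extends the estimate to $\cX^{s,a}$. Now $v=(\sigma r)^{-2}((L+\sigma L_1)v-L(\sigma)v)$. Hence, if $2-M\leq\min s$,
$$
\|(1-\chi(\rho/R))v\|_{-M,a}\leq CR^{-2}(\|v\|_{s,a}+\|L(\sigma)v\|_{s-1,a}),
$$
with $C$ independent of $R$. Take $R$ large.
\end{proof}

\begin{lemma}\label{lem:outgoing}
If $L(\sigma)v\in\CIc(X^\circ)$ and $v\in H^{s,a}$ for one admissible pair $(s,a)$, then this holds for every admissible pair.
\end{lemma}

We call such $v$ \emph{outgoing}.

\begin{proof}
If $\im\sigma>0$, then $P(\sigma)$ is elliptic in the scattering calculus, including at infinity, so $v$ is Schwartz. Let $\sigma>0$. Solving the equation for $\sigma^2r^2v$ gives $v\in H^{s-2,a+2}$, while b-ellipticity of $L+\sigma L_1$ gives $v\in H^{s+2,a-2}$. By iteration and interpolation, $v\in H^{s-c,a+c}$ for all real $c$. For a fixed weight the admissible orders form a convex set. We pass along the segment between two of them in finitely many steps by (3).
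\end{proof}

\section{Formal solutions}\label{sec:formal}

\subsection{The Bessel model}
Let $E=\bigoplus_{\nu<N}\Ker(\Lambda-\nu)$. Let $\cB$ be the space of $E$-valued solutions of
$$
(-(z\pa_z)^2+\Lambda^2-z^2)\Phi=0,\qquad|\arg z|<\pi.
$$
Thus $(L_0-\sigma^2r^2)\Phi(\sigma r)=0$. We identify $\Phi=J_\Lambda(z)\alpha+Y_\Lambda(z)\beta$ with $(\alpha,\beta)\in E\oplus E$. The Wronskian
\begin{align*}
\omega(\Phi,\tilde\Phi)&=\la\Phi(z),(z\pa_z\tilde\Phi)(\bar z)\ra-\la(z\pa_z\Phi)(z),\tilde\Phi(\bar z)\ra\\
&=\tfrac2\pi(\la\alpha,\tilde\beta\ra-\la\beta,\tilde\alpha\ra)
\end{align*}
is a non-degenerate skew-Hermitian form. A subspace is \emph{Lagrangian} if it equals its $\omega$-annihilator. The outgoing subspace $\cO=H^{(1)}_\Lambda E=\{\beta=i\alpha\}$ is the annihilator of $H^{(2)}_\Lambda E$. On $\cO$ we have $\omega(\Phi,\Phi)=-\frac{4i}\pi|\alpha|^2$. Therefore \emph{every Lagrangian subspace is complementary to $\cO$.}

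We have $\cB=\bigoplus_{\gamma\in\RR/\ZZ}\cB^\gamma$, where $\cB^\gamma$ consists of the solutions with a series
\begin{equation}\label{eq:series}
\Phi(z)=\sum_{k\in\ZZ}z^{k-\gamma}\phi_k(\log z),\qquad\phi_k\text{ polynomials}.
\end{equation}
The first exponent in a non-zero series lies in $(-N,N)$. Since $\omega$ is independent of $z$, it pairs $\cB^\gamma$ only with $\cB^{-\gamma}$. Logarithms occur only in $\cB^0$, which belongs to the integer eigenvalues of $\Lambda$. The log-free elements of $\cB^0$ form its Lagrangian subspace $\cJ=\{\beta=0\}$.

Let $M_\sigma$ replace $\log z$ by $\log z-\log\sigma$ in \eqref{eq:series}. On $\cB^0$ it is $(\alpha,\beta)\mapsto(\alpha-\frac2\pi\beta\log\sigma,\beta)$, and on the other summands it is the identity. Hence
\begin{equation}\label{eq:M}
(M_\sigma\Phi)(\sigma r)=\sum_k\sigma^{k-\gamma}r^{k-\gamma}\phi_k(t),\qquad\omega(M_\sigma\Phi,M_{\bar\sigma}\Psi)=\omega(\Phi,\Psi).
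\end{equation}

\subsection{Chains}
For $\gamma\in\RR$ let $I_\gamma=\{k\in\ZZ:|k-\gamma|\leq N\}$. A \emph{$\gamma$-sequence} is a family $U=(u_k)_{k\in I_\gamma}$ with $u_k\in\cA^{(\gamma-k)-}$. We set $u_k=0$ for $k<\gamma-N$, and
$$
(\bL U)_k=Lu_k+L_1u_{k-1}-r^2u_{k-2}.
$$
The sequence has \emph{profile} $\Phi\in\cB^\gamma$ if
\begin{equation}\label{eq:profile}
u_k':=u_k-\theta r^{k-\gamma}\phi_k(t)\in\cA^{(\gamma-k)+}
\end{equation}
for $k\in I_\gamma$. A profile is unique if it exists. The sequence is a \emph{$\gamma$-chain with source $f\in\CIc(X^\circ)$} if $(\bL U)_k=\delta_{k0}f$ for $k\in I_\gamma$. When $f\neq0$ we require $|\gamma|<N$.

We often use the following consequence of (Z2) and induction on $k$. If $\gamma'$ is close enough to $\gamma$, a solution of the chain equations with $u_k\in\cA^{\gamma'-k}$ is a $\gamma$-chain.

\begin{lemma}\label{lem:chains}
Every $\gamma$-chain has a profile $\Phi$, and extends to a formal solution having all rates $<\gamma$. The extension can be taken of rate $\gamma$ if $\Phi$ is log-free, and of some rate $>\gamma$ if $\Phi=0$.

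Conversely, a formal solution whose rate is close enough to $\gamma$ has no terms with $k<\gamma-N$, and restricts to a $\gamma$-chain. If it has rate $\gamma$, the profile is log-free.
\end{lemma}

\begin{proof}
By (Z2) and induction, \eqref{eq:profile} holds with polynomials satisfying $L_0(r^{k-\gamma}\phi_k)=r^{k-\gamma}\phi_{k-2}$. This is also the recursion for \eqref{eq:series}. The first non-zero term is annihilated by $L_0$ and has exponent in $[-N,N]$, so it is the first term of an element of $\cB^\gamma$. Subtracting that element and repeating gives $\Phi$.

For $k>\gamma+N$ we seek $u_k$ in the form \eqref{eq:profile}. The equation prescribes $Lu_k'\in\cA^{(\gamma-k)+}$, and $L$ is surjective on this space. If $\Phi=0$ we can solve in $\cA^{\gamma'-k}$ for all $k$, with $\gamma'\notin\cI+\ZZ$ slightly larger than $\gamma$. The converse follows from elliptic regularity, injectivity on $\cA^{N-1}$, and the observation before the lemma.
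\end{proof}

\begin{lemma}\label{lem:green}
{\rm(1)} If a $\gamma$-sequence $U$ and a $(-\gamma)$-sequence $W$ have profiles $\Phi$ and $\Psi$, then
\begin{equation}\label{eq:green}
\sum_{k\in I_\gamma}\big(\la(\bL U)_k,w_{-k}\ra-\la u_k,(\bL W)_{-k}\ra\big)=\omega(\Phi,\Psi).
\end{equation}

{\rm(2)} Let $\gamma'\neq\gamma$ be close to $\gamma$, and let $f_k\in\cA^{\gamma'-k}$. The system $(\bL U)_k=f_k$, $k\in I_\gamma$, has a solution with $u_k\in\cA^{\gamma'-k}$ if and only if $\sum\la f_k,w_{-k}\ra=0$ for all homogeneous $(-\gamma)$-chains $W$ with $w_k\in\cA^{-\gamma'-k}$.
\end{lemma}

\begin{proof}
(1) The pairings converge because $(\bL U)_k\in\cA^{(\gamma-k)+}$, and likewise for $W$. Integrate by parts over $t<t_0$. The interior terms cancel. Up to $o(1)$ as $t_0\to\infty$, the boundary term is the sum over $k\in I_\gamma$ of the Wronskians of the $k$th term of $\Phi$ and the $(-k)$th term of $\Psi$. For $k\notin I_\gamma$ one of these two terms vanishes. So the sum is the $z^0$ term in the expansion of the constant $\omega(\Phi,\Psi)$.

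(2) The map $\bL:\bigoplus H^{2,\gamma'-k}\to\bigoplus H^{0,\gamma'-k}$ is triangular with Fredholm diagonal entries, and is therefore Fredholm. Its adjoint is $\bL$ with index set $I_{-\gamma}$. Elliptic regularity finishes the proof.
\end{proof}

Let $\cL^\gamma\subset\cB^\gamma$ be the space of profiles of homogeneous $\gamma$-chains. Shifting the index shows that it depends only on $\gamma$ modulo $\ZZ$. Put $\cL=\bigoplus\cL^\gamma$.

\begin{prop}\label{prop:lagr}
$\cL$ is Lagrangian.
\end{prop}

\begin{proof}
By \eqref{eq:green}, $\omega$ vanishes on $\cL\times\cL$. Suppose that $\Phi\in\cB^\gamma$ annihilates $\cL^{-\gamma}$. Let $U^0=(\theta r^{k-\gamma}\phi_k)$, so that $(\bL U^0)_k\in\cA^{\gamma+\ep-k}$. By \eqref{eq:green}, $\bL U^0$ annihilates all homogeneous $(-\gamma)$-chains. Lemma~\ref{lem:green}(2) gives $\bL U^0=\bL U^1$ with $u_k^1\in\cA^{\gamma+\ep-k}$. Then $U^0-U^1$ is a homogeneous chain with profile $\Phi$.
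\end{proof}

\subsection{The numbers $\mu$, $\kappa$ and $m$}\label{subsec:numbers}
Since $\cL\neq0$, Lemma~\ref{lem:chains} shows that $\Gamma\neq\emptyset$. By Lemma~\ref{lem:uc}, $\Gamma$ is bounded above. So $\mu$ is finite, and we increase $N$ to have $N>|\mu|+1$.

Shifting the first non-zero entry of a homogeneous $\gamma$-chain to index $0$ shows that
\begin{equation}\label{eq:lowest}
u_k=0\quad\text{whenever }k-\gamma<-\mu.
\end{equation}
By Lemma~\ref{lem:chains}, some homogeneous $\mu$-chain has $u_0\neq0$, while those with zero profile have $u_0=0$. Thus $\Phi\mapsto u_0$ is a well-defined non-zero linear map
$$
\lambda:\cL^\mu\to\Ker L,
$$
which we extend by zero to the other summands of $\cL$. In particular $\cB^\mu\neq0$, so $\mu\in\cI+\ZZ$. Also, $\kappa=0$ if and only if $\lambda\Phi\neq0$ for a log-free $\Phi\in\cL^\mu$. Hence $\kappa=1$ forces $\mu\in\ZZ$.

Apply Lemma~\ref{lem:green}(2) with $\gamma=-\mu$, $\gamma'=-\mu-\ep$. The chains $W$ occurring there have zero profile, so $w_0=0$. Hence every $f\in\CIc(X^\circ)$ is the source of a $(-\mu)$-chain $V=(v_k)$. By \eqref{eq:green}, its profile $\Psi_f$ satisfies
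\begin{equation}\label{eq:Psi}
\omega(\Psi_f,\Phi)=\la f,\lambda\Phi\ra,\qquad\Phi\in\cL.
\end{equation}
If $\kappa=1$, then $\Psi_f\in\cB^0$ annihilates $\cL^0\cap\cJ$, and so lies in $\cL^0+\cJ$. Subtracting a homogeneous chain makes it log-free.

Lemma~\ref{lem:chains} now shows that $m$ is finite. For each $f$ we fix such a chain $V$, with $v_k=0$ for $k<-m$, and with $\Psi_f$ log-free if $\kappa=1$. By the minimality of $m$, we have $v_{-m}\neq0$ for some $f$.

\subsection{Matching with outgoing solutions}
Let $\cD$ be the space of $\beta$-components of elements of $\cL^0$, and let $\cD^\perp$ be its orthocomplement among the integer modes. As $\cL^0$ is Lagrangian in $\cB^0$,
\begin{equation}\label{eq:L0}
\cL^0=\{(H\beta+\alpha',\beta):\ \beta\in\cD,\ \alpha'\in\cD^\perp\}
\end{equation}
for a self-adjoint $H$ on $\cD$. The map $M_\sigma$ replaces $H$ by $H-\frac2\pi\log\sigma$. So $|M_\sigma\Phi|\asymp T|\beta|+|\alpha'|$ on $\cL^0$. If $\kappa=1$, then $\lambda\Phi$ depends only on $\beta$. Therefore, for $|\arg\sigma|\leq\frac\pi2$ and any norm on the range of $\lambda$,
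\begin{equation}\label{eq:lambda}
|\Phi|+T^\kappa|\lambda\Phi|\lesssim|M_\sigma\Phi|,\qquad\Phi\in\cL.
\end{equation}
Moreover, as $\sigma\to0$, $M_\sigma\cL$ converges to the Lagrangian subspace $\cJ\oplus\bigoplus_{\gamma\neq0}\cL^\gamma$. Hence $\cB=M_\sigma\cL\oplus\cO$ for small $\sigma$, and
\begin{equation}\label{eq:transv}
|\Theta|\lesssim\dist(\Theta,\cO)+\sup_{\Phi\in\cL,\ |M_{\bar\sigma}\Phi|\leq1}|\omega(\Theta,M_{\bar\sigma}\Phi)|,\qquad\Theta\in\cB.
\end{equation}

There is thus a unique $\Phi_f(\sigma)\in\cL$ such that
$$
\Theta_f(\sigma):=M_\sigma(\Psi_f+\Phi_f(\sigma))\in\cO.
$$
Both are rational functions of $\log\sigma$. By \eqref{eq:M} and \eqref{eq:Psi}, $\Theta_f$ is the element of $\cO$ determined by
\begin{equation}\label{eq:Thetaf}
\omega(\Theta_f,M_{\bar\sigma}\Phi)=\la f,\lambda\Phi\ra,\qquad\Phi\in\cL.
\end{equation}
So $\Theta_f$ depends linearly on finitely many moments of $f$, and it is $O(T^{-\kappa})$ by \eqref{eq:lambda} and \eqref{eq:transv}. Also, some $\Phi$ with $\lambda\Phi\neq0$ has $|M_{\bar\sigma}\Phi|\lesssim T^\kappa$. It follows that, for $f$ supported in a fixed compact set,
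\begin{equation}\label{eq:Theta0}
\Theta_f(\sigma)=(\log\sigma)^{-\kappa}\big(\Theta_f^0+O(T^{-1}\|f\|_{0,0})\big),\qquad\Theta_f^0\neq0\text{ for some }f.
\end{equation}
Our candidate for the leading part of $L(\sigma)^{-1}f$ is
$$
Z_f(\sigma)=\sum_{-m\leq k\leq-2\mu}\sigma^kv_k+\sigma^{-2\mu}\lambda\Phi_f(\sigma).
$$

\begin{lemma}\label{lem:Z}
Locally, $Z_f=O(A)$, and $Z_f/A$ has a limit as $\sigma\downarrow0$. There are $f,f'\in\CIc(X^\circ)$ with $|\la Z_f,f'\ra|\asymp A$.
\end{lemma}

\begin{proof}
If $m>2\mu$, the term $\sigma^{-m}v_{-m}$ dominates. So let $m\leq2\mu$. Then $\sigma^{2\mu}Z_f=v_{-2\mu}+\lambda\Phi_f$, where $v_{-2\mu}=0$ unless $m=2\mu$.

Suppose that $\mu\notin\ZZ$. Both $\cL$ and $\cO$ split into integer and non-integer modes, and $M_\sigma$ is the identity on the latter. So $\Phi_f$ and $\Theta_f=\Psi_f+\Phi_f$ are constant. We have $\omega(\Psi_f,\Psi_f)=2i\im\la f,v_{-2\mu}\ra$. Indeed, for $2\mu\in\ZZ$ this is \eqref{eq:green} for $V$ and $w_k=v_{k-2\mu}$, and otherwise both sides vanish. With \eqref{eq:Psi} this gives
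$$
2i\im\la f,v_{-2\mu}+\lambda\Phi_f\ra=\omega(\Theta_f,\Theta_f),
$$
which is non-zero whenever $\Theta_f^0\neq0$.

Suppose that $\mu\in\ZZ$. Write $\Psi_f=(\alpha_f,\beta_f)$, write $\Phi_f\in\cL^0$ as in \eqref{eq:L0}, and put $\zeta=\frac2\pi\log\sigma-i$. The condition $\Theta_f\in\cO$ reads $\alpha_f+H\beta+\alpha'=\zeta(\beta_f+\beta)$. With $\Pi_\cD,\Pi_{\cD^\perp}$ the orthogonal projections, this gives
$$
\beta=(\zeta-H)^{-1}\Pi_\cD(\alpha_f-\zeta\beta_f),\qquad\alpha'=\Pi_{\cD^\perp}(\zeta\beta_f-\alpha_f).
$$
By \eqref{eq:Psi}, every $\Phi\in\cL^0$ satisfies $\la f,\lambda\Phi\ra=\frac2\pi(\la\alpha_f,\beta\ra-\la\beta_f,H\beta+\alpha'\ra)$.

If $\kappa=0$, it follows that $\Pi_{\cD^\perp}\beta_f\neq0$ for some $f$. Further, $\Phi_f=O(T)$ and
$$
\la f,\lambda\Phi_f\ra=-\tfrac2\pi\bar\zeta\,|\Pi_{\cD^\perp}\beta_f|^2+O(1).
$$
If $\kappa=1$, then $\beta_f=0$, and $\Pi_\cD\alpha_f\neq0$ for some $f$. Now $\lambda\Phi_f=O(T^{-1})$ and
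$$
\la f,\lambda\Phi_f\ra=\tfrac2\pi\bar\zeta^{-1}|\Pi_\cD\alpha_f|^2+O(T^{-2}).
$$
This is the leading term if $m<2\mu$, while $v_{-m}$ dominates if $m=2\mu$. In each case the size is that in \eqref{eq:AB}. The limit exists by rationality in $\log\sigma$.
\end{proof}

\section{The normal operator and the inverse on compact sets}\label{sec:normal}

\subsection{Approximate solutions}
Let $U$ be a $\gamma$-chain with source $f$ and profile $\Phi$. This time continue it by $u_k=\theta r^{k-\gamma}\phi_k(t)$ for $k>\gamma+N$. For $|\arg\sigma|\leq\frac\pi2$, put
$$
U_\sigma=\sum_k\sigma^{k-\gamma}u_k=\theta\,(M_\sigma\Phi)(\sigma r)+\sum_{k\in I_\gamma}\sigma^{k-\gamma}u_k'.
$$
For $k>\gamma+N$ we have $|(\bL U)_k|\leq C_kr^{k-\gamma-\ep}$. Here $\sum C_kR^k<\infty$ for every $R$, because the Bessel coefficients decay factorially. Taking $\ep$ so small that $k-\gamma\geq N+\ep$ for these $k$, we find that $L(\sigma)U_\sigma-\sigma^{-\gamma}f=O(\rho^{N+\ep}r^{-\ep})=O(|\sigma|^\ep\rho^N)$ on $\rho\leq2$. Thus, after decreasing $\ep$,
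\begin{gather}
\|\rho^{-N}(L(\sigma)U_\sigma-\sigma^{-\gamma}f)\|_{L^2(\rho\leq2)}\lesssim|\sigma|^\ep,\label{eq:q1}\\
U_\sigma=(M_\sigma\Phi)(\sigma r)+O(|\sigma|^\ep)\quad\text{on }R^{-1}\leq\rho\leq R.\label{eq:q2}
\end{gather}
The second statement follows from \eqref{eq:profile}, and holds with all b-derivatives for each fixed $R$.

Choose homogeneous chains whose profiles form bases of the spaces $\cL^\gamma$. By linearity this defines $U_\sigma[\Phi]$ for all $\Phi\in\cL$. It satisfies \eqref{eq:q1} and \eqref{eq:q2} with $f=0$ and errors $O(|\sigma|^\ep|\Phi|)$. By \eqref{eq:lowest}, on compact sets
\begin{equation}\label{eq:q3}
U_\sigma[\Phi]=\sigma^{-\mu}\big(\lambda\Phi+O(|\sigma|^\ep|\Phi|)\big).
\end{equation}

\subsection{An estimate with a large weight}
Fix an order $s_0$ admissible for $N$, with $s_0>2$ at the source, and fix $M_0\geq\max s_0$. For outgoing $v$ with $f=L(\sigma)v$, put
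$$
[f]=|\sigma|^N\|f\|_{M_0,N},\qquad\cN(v)=|\sigma|^N\|v\|_{s_0,N}+[f].
$$
By elliptic regularity, $\|\rho^Nv\|_{H^2(\rho\leq R)}\lesssim\cN(v)$ for each $R$. Conversely, for $R$ large,
\begin{equation}\label{eq:E1}
\cN(v)\lesssim[f]+\|v\|_{L^2(R^{-1}\leq\rho\leq R)}.
\end{equation}
To see this, note that $\|w\|_{2,N}\lesssim\|Lw\|_{0,N}$ by (Z1) and injectivity. If $w$ is supported where $\rho$ is small, we may replace $L$ by $L(\sigma)$ here. Apply this to $w=\chi(R'\rho)v$ with $R'$ large, estimate the commutator by local ellipticity, and use Lemma~\ref{lem:far}.

Define the averaged Wronskian
$$
\Omega(v,w)=-\la[L_0,\chi]v,w\ra=\int(-\pa_t\chi)\big(\la v,\pa_tw\ra_{\pa X}-\la\pa_tv,w\ra_{\pa X}\big)\,dt.
$$
Thus $\Omega(\Phi(\sigma r),\Psi(\bar\sigma r))=\omega(\Phi,\Psi)$. With norms taken over $1\leq\rho\leq2$,
\begin{equation}\label{eq:pair}
\la\chi L(\sigma)v,w\ra-\la\chi v,L(\bar\sigma)w\ra=\Omega(v,w)+O(|\sigma|^\delta\|v\|_{H^1}\|w\|_{L^2}).
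\end{equation}
Define $\Theta(v)\in\cB$ by $\omega(\Theta(v),\Psi)=\Omega(v,\Psi(\bar\sigma r))$ for all $\Psi\in\cB$. From \eqref{eq:q1}, \eqref{eq:q2} and \eqref{eq:pair} we get
\begin{equation}\label{eq:inner}
\omega(\Theta(v),M_{\bar\sigma}\Phi)=\la\chi f,U_{\bar\sigma}[\Phi]\ra+O(|\sigma|^\ep|\Phi|\,\cN(v)),\qquad\Phi\in\cL.
\end{equation}
The radiation condition supplies the complementary information.

\begin{lemma}\label{lem:rad}
Let $\Lambda\phi=\nu\phi$, with $\nu$ any eigenvalue, and let $w=H_\nu^{(2)}(\bar\sigma r)\phi$. Then $|\Omega(v,w)|\lesssim[f]+|\sigma|^\delta\cN(v)$ for outgoing $v$. In particular, $\dist(\Theta(v),\cO)$ obeys the same bound.
\end{lemma}

\begin{proof}
Let $w'=(1-\chi)w$. Then $\rho^{-N}w'=e^{-i\bar\sigma r}b(\rho)\phi$, where $b$ is supported in $\rho\geq1$ and is a symbol of order $-N-\frac12$, uniformly in $\sigma$. This function is bounded in $L^2$. Its Fourier transform in $t$ decays rapidly as $\xi\to+\infty$, uniformly in $\sigma$, by integration by parts and $|\xi+\bar\sigma r|\geq\max(\xi,\rho)$. So it is bounded in $H^\infty$ microlocally away from the source, and near the source $2-s_0<0$. Therefore $|\sigma|^{-N}\|w'\|_{2-s_0,-N}\lesssim1$.

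Since $(L_0-\bar\sigma^2r^2)w=0$, it follows that $L(\bar\sigma)w'=-[L_0,\chi]w+e$ with $|\sigma|^{-N}\|e\|_{-s_0,-N}\lesssim|\sigma|^\delta$. By Proposition~\ref{prop:vasy}(1),
$$
\la f,w'\ra=\la v,L(\bar\sigma)w'\ra=-\Omega(v,w)+\la v,e\ra.
$$
This gives the estimate.
\end{proof}

\begin{prop}\label{prop:key}
For small $\sigma$ and all outgoing $v$,
$$
\cN(v)\lesssim[f]+\sup_{\Phi\in\cL,\ |M_{\bar\sigma}\Phi|\leq1}|\la\chi f,U_{\bar\sigma}[\Phi]\ra|.
$$
\end{prop}

\begin{proof}
We first claim that $\cN(v)\lesssim[f]+|\Theta(v)|$. If not, there are $\sigma_i\to0$ and $v_i$ with $\cN(v_i)=1$ and $[f_i]+|\Theta(v_i)|\to0$. After passing to a subsequence, $\sigma_i/|\sigma_i|\to\hat\sigma$, and $v_i\to v_\infty$ in $H^1_{\mathrm{loc}}((0,\infty)_\rho\times\pa X)$. By \eqref{eq:E1}, $v_\infty\neq0$. Also, $\rho^Nv_\infty$ lies in $L^2(\frac{d\rho}\rho dh)$ near $\rho=0$.

Each mode of $v_\infty$ solves Bessel's equation in $\hat\sigma\rho$, and by Lemma~\ref{lem:rad} it is a multiple of $H_\nu^{(1)}(\hat\sigma\rho)$. The modes with $\nu>N$ vanish because of the integrability at $\rho=0$. Those with $\nu<N$ vanish because $\Theta(v_i)\to0$. This contradiction proves the claim.

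Now estimate $\Theta(v)$ by \eqref{eq:transv}, using Lemma~\ref{lem:rad}, \eqref{eq:inner} and \eqref{eq:lambda}. The resulting term $|\sigma|^\ep\cN(v)$ is absorbed.
\end{proof}

By Lemma~\ref{lem:outgoing} and this proposition, $L(\sigma)$ is injective on every admissible $\cX^{s,a}$ for small $\sigma$. Its range is closed, since the error in Lemma~\ref{lem:far} is compact. Its range is dense, by injectivity for the conjugate family. So it has an inverse $G=G(\sigma)$, whose restriction to $\CIc(X^\circ)$ is independent of $(s,a)$. By Proposition~\ref{prop:vasy}(1), $G^*$ inverts $L(\bar\sigma)$ on the dual spaces.

\subsection{Asymptotics of the inverse}

\begin{prop}\label{prop:asymp}
For $f,f'\in\CIc(X^\circ)$ supported in a fixed compact set,
\begin{gather}
\cN(Gf)\lesssim B\|f\|_{M_0,0},\label{eq:NG}\\
\Theta(Gf)=\sigma^{-\mu}(\log\sigma)^{-\kappa}\big(\Theta_f^0+O(T^{-1}\|f\|_{M_0,0})\big),\label{eq:ThetaG}\\
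\la Gf,f'\ra=\la Z_f(\sigma),f'\ra+O_{f,f'}(|\sigma|^{-2\mu+\ep}).\label{eq:local}
\end{gather}
\end{prop}

\begin{proof}
Since $[f]\lesssim|\sigma|^N\|f\|_{M_0,0}$, the first bound follows from Proposition~\ref{prop:key}, \eqref{eq:q3} and \eqref{eq:lambda}. Next compare \eqref{eq:inner} with \eqref{eq:Thetaf}, using \eqref{eq:q3}. By Lemma~\ref{lem:rad} and \eqref{eq:transv},
$$
\Theta(Gf)-\sigma^{-\mu}\Theta_f=O(|\sigma|^{-\mu+\ep}\|f\|_{M_0,0}).
$$
Together with \eqref{eq:Theta0}, this gives \eqref{eq:ThetaG}.

For the last statement let $w=G^*f'$ and $\tilde v=\sigma^{-\mu}(V_\sigma+U_\sigma[\Phi_f(\sigma)])$, where $V$ is the chain fixed for $f$. On compact sets, $\tilde v=Z_f+O(|\sigma|^{-2\mu+\ep})$. For the conjugate family, \eqref{eq:NG} gives $\cN(\bar w)\lesssim B$. Hence \eqref{eq:q1}, \eqref{eq:q2} and \eqref{eq:pair} yield
$$
\la f,w\ra-\la\tilde v,f'\ra=\sigma^{-\mu}\,\Omega\big(\Theta_f(\sigma)|_{z=\sigma r},w\big)+O(|\sigma|^{-2\mu+\ep}).
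$$
As $\Theta_f\in\cO$, Lemma~\ref{lem:rad} applied to $\bar w$ shows that this $\Omega$ is $O(|\sigma|^{-\mu+\ep})$. Finally, $\la f,w\ra=\la Gf,f'\ra$.
\end{proof}

By \eqref{eq:local} and Lemma~\ref{lem:Z}, $G_*f=\lim_{\sigma\downarrow0}A^{-1}Gf$ exists in distributions, and hence in $C^\infty(X^\circ)$ by ellipticity. Moreover $G_*\neq0$, and $LG_*f$ is a multiple of $f$. The operator $G_*$ is $P_*$ in the present normalization.

Let $\psi_0\in\CIc(X^\circ)$, and let $\psi_\sigma=\psi(\rho)$ with $\psi\in\CIc(0,\infty)$. For $M$ large, as maps $H^{M,0}\to H^{-M,0}$,
\begin{equation}\label{eq:corners}
\|\psi_0G\psi_0\|\lesssim A,\qquad\|\psi_\sigma G\psi_0\|+\|\psi_0G\psi_\sigma\|\lesssim B,\qquad\|\psi_\sigma G\psi_\sigma\|\lesssim1.
\end{equation}
The first bound follows from $\la Gf,f'\ra=O(A)$, by the uniform boundedness principle for sesquilinear forms on Fr\'echet spaces. The second is \eqref{eq:NG} and its adjoint version. The third follows from Proposition~\ref{prop:key} and \eqref{eq:q2}.

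\section{Proof of the main theorem}\label{sec:proof}

\subsection{The intermediate region}
It remains to control the region $1\ll r\ll|\sigma|^{-1}$. Write $|v|_{a,R}=\|r^av\|_{L^2(\rho\leq R)}$. Let $\Pi$ be the projection onto $\Ker(\Lambda-|a|)$, and put $y(t)=\Pi v(t,\cdot)$.

If $0\neq a\in\cI$, put $\nu=|a|$ and
$$
z_\nu=\sigma^{-\nu}J_\nu(\sigma r),\qquad z_{-\nu}=\sigma^\nu H_\nu^{(1)}(\sigma r),\qquad c_{\pm a}(t)=y\,\pa_tz_{\pm a}-z_{\pm a}\,\pa_ty.
$$
On $[0,T+1]$ we have $|z_{\pm a}|+|\pa_tz_{\pm a}|\lesssim e^{\pm at}$. The Wronskian of $z_a$ and $z_{-a}$ is a non-zero constant independent of $\sigma$. Let $c(v)=\int(-\pa_t\chi)c_a\,dt$. Integrating by parts, each component of $c(v)$ is $\sigma^{-a}$ times the pairing of $v$ with a uniformly smooth function supported in $1\leq\rho\leq2$.

\begin{lemma}\label{lem:neck}
Given $a\in\RR$ and $R\geq3$, there are $R'$ and cutoffs $\psi_0,\psi_\sigma$ as above such that the following holds for every $M$. For smooth $v$, put $f=L(\sigma)v$ and
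\begin{gather*}
S_a=|f|_{a,R'}+\|\psi_0v\|_{-M,0}+|\sigma|^{-a}\|\psi_\sigma v\|_{-M,0},\\
F_a(t)=\int_t^{T+1}e^{at'}\|f(t')\|_{L^2(\pa X)}\,dt'.
\end{gather*}
\begin{enumerate}
\item If $a\notin\cI$, then $|v|_{a,R}\lesssim S_a$.
\item If $0\neq a\in\cI$, then $|v|_{a,R}\lesssim S_a+T^{1/2}(|c(v)|+F_a(0))$, and
\begin{equation}\label{eq:c}
|c_a(t)-c(v)|\lesssim F_a(t)+e^{-\ep t}S_a,\qquad0\leq t\leq T.
\end{equation}
\item If $0=a\in\cI$, then $|v|_{0,R}\lesssim T^{1/2}\big(S_0+\int_0^T\min(t,T-t)\|f(t)\|_{L^2(\pa X)}\,dt\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $w$ compactly supported in the cylinder, the Fourier transform gives $\|w\|_{2,a}\lesssim\|L_0w\|_{0,a}+\|\Pi w\|_{0,a}$. If $w$ is supported where $r$ is large and $\rho$ is small, we may replace $L_0$ by $L(\sigma)$. Cut $v$ off to this region and use local elliptic estimates at its two ends. This gives
\begin{equation}\label{eq:neck}
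\|r^av\|_{H^2(\rho\leq R)}\lesssim S_a+\|e^{at}y\|_{L^2(0,T)}.
\end{equation}
For $a\notin\cI$ we have $y=0$, which proves (1). For $a\in\cI$, apply \eqref{eq:neck} with the non-indicial weights $a\pm\ep$, where $2\ep<\delta$. After enlarging the cutoffs, we obtain
\begin{equation}\label{eq:near}
\|(r^{-\ep}+\rho^\ep)r^av\|_{H^2(\rho\leq R)}\lesssim S_a.
\end{equation}
Thus $e^{at}(|y|+|y'|)\lesssim S_a$ at $t=0$ and $t=T$, and
$$
-y''+(a^2-\sigma^2r^2)y=\Pi f+e,\qquad\|r^{a+\ep}e\|_{L^2(0,T+1)}\lesssim S_a.
$$

Let $a\neq0$. Then $c_{\pm a}'=z_{\pm a}(\Pi f+e)$, which gives \eqref{eq:c}. Integrate $c_{-a}'$ from $T$ if $a>0$, and from $0$ if $a<0$. Young's inequality gives $\|e^{2at}c_{-a}\|_{L^2(0,T)}\lesssim S_a$. Since $e^{at}|y|\lesssim|c_a|+e^{2at}|c_{-a}|$, part (2) follows from \eqref{eq:neck}.

Let $a=0$. The Dirichlet Green's function on $[0,T]$ gives
$$
\sup_{[0,T]}|y|\leq|y(0)|+|y(T)|+\int_0^T\min(t,T-t)|y''|\,dt.
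$$
By \eqref{eq:near}, the terms $e$ and $\sigma^2r^2y$ contribute $O(S_0)$ to the integral. This proves (3).
\end{proof}

From now on $\|G\|$ is the norm $H^{s-1,a}\to H^{s,a}$. Passing to the adjoint if necessary, we assume $a\geq0$, and we take $N>a$. Put
$$
A_a=A+|\sigma|^{-a}B.
$$
Note that $1+B^2\lesssim A$.

\subsection{Lower bounds}
Lemma~\ref{lem:Z} and \eqref{eq:local} give $\|G\|\gtrsim A$. Since $|\Theta(v)|\lesssim|\sigma|^a\|v\|_{s,a}$, \eqref{eq:ThetaG} gives $\|G\|\gtrsim|\sigma|^{-a}B$. If $a\in\cI$, take $v=e^{-at}\psi(t/T)\phi$ with $0\neq\psi\in\CIc(\frac13,\frac23)$ and $0\neq\phi\in\Ker(\Lambda-a)$. Then $\|v\|_{s,a}\asymp T^{1/2}$ and $\|L(\sigma)v\|_{s-1,a}\lesssim T^{1/2-j}$. Altogether,
\begin{equation}\label{eq:lower}
\|G\|\gtrsim A_a+T^j.
\end{equation}

\subsection{Upper bounds}
Let $\chi_R=\chi(2\rho/R)$, with $R$ large. Apply Lemma~\ref{lem:far} to $G$, take adjoints, and apply it to $G^*\chi_R$. This gives
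$$
\|G\|\lesssim1+\|\chi_RG\chi_R\|_{H^{0,a}\to H^{0,a}}.
$$
So let $f$ be smooth and supported in $\rho\leq R$, with $|f|_{a,R}=1$. We must bound $|v|_{a,R}$ for $v=Gf$.

The end terms in $S_a$ are estimated by duality, using $|\la v,f'\ra|\leq|G^*f'|_{-a,R}$. We apply Lemma~\ref{lem:neck} with weight $-a$ to the conjugate of $G^*f'$. Let $\|f''\|_{M,0}\leq1$. By \eqref{eq:corners}, the quantities in that lemma satisfy
\begin{align}
S_{-a}&\lesssim A,\quad|c|\lesssim|\sigma|^aB&&\text{if }f'=\psi_0f'',\label{eq:test0}\\
S_{-a}&\lesssim1+\|\psi_0G^*f'\|_{-M,0}\lesssim1+|\sigma|^{-a}B,\quad|c|\lesssim1&&\text{if }f'=|\sigma|^{-a}\psi_\sigma f''.\label{eq:test1}
\end{align}
In both cases the integrals of $f'$ in parts (2) and (3) of the lemma are $O(1)$.

\emph{The case $a\notin\cI$.} We obtain $S_a\lesssim A_a$ for $v$. Hence $|v|_{a,R}\lesssim A_a$, and $\|G\|\lesssim A_a$.

\emph{The case $0=a\in\cI$.} We obtain $S_0\lesssim T^{1/2}A$ for $v$, and then $\|G\|\lesssim TA+T^2$. If $p=0$, then $A\lesssim T$, so $\|G\|\lesssim T^2$. If $p>0$, then $|\sigma|^{-\ep}B\lesssim A$. Interpolating the bounds for $\chi_RG\chi_R$ on $H^{0,\pm\ep}$ from the first case bounds it by $CA$ on $H^{0,0}$. So $\|G\|\lesssim A$.

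\emph{The case $0<a\in\cI$.} We obtain $S_a\lesssim A_a+T^{1/2}$ for $v$, and $F_a(0)\lesssim T^{1/2}$. For $\phi\in\Ker(\Lambda-a)$ we have $\la c(w),\phi\ra=\sigma^{-a}\omega(\Theta(w),J_a\phi)$. So for $f_1$ with fixed compact support, \eqref{eq:ThetaG} gives
\begin{equation}\label{eq:ell}
c(Gf_1)=\sigma^{-a-\mu}(\log\sigma)^{-\kappa}\big(\ell(f_1)+O(T^{-1}\|f_1\|_{M_0,0})\big),
\end{equation}
with a continuous linear map $\ell:\CIc(X^\circ)\to\Ker(\Lambda-a)$.

Each component of $c(v)$ is $\la v,f'\ra$ with $f'$ as in \eqref{eq:test1}. For this $f'$, the norm $\|\psi_0G^*f'\|_{-M,0}$ is bounded by the norm of $f_1\mapsto c(G\psi_0f_1)$ on $H^{M,0}$. Hence $|c(v)|\lesssim T^{1/2}+|\sigma|^{-a}B$, and the last term gains a factor $T^{-1}$ if $\ell=0$. By Lemma~\ref{lem:neck}(2),
\begin{equation}\label{eq:upper}
\|G\|\lesssim A_a+T+T^{1/2}|\sigma|^{-a}B,\qquad\text{and}\qquad\|G\|\lesssim A_a+T\ \text{ if }\ell=0.
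\end{equation}

\subsection{The half power of the logarithm}
Recall that $\eta=0$ means $G_*\CIc\subset\cA^a$. The ratio $|\sigma|^{-a}B/A$ is comparable to a power of $|\sigma|$ times an integer power of $T$. So it is $\gtrsim T$, or $\asymp1$, or $\lesssim T^{-1}$. In the first case $\eta$ does not affect \eqref{eq:main}. Nor does it when $0=a\in\cI$ and $p=0$, where both sides are $\asymp T^2$.

Suppose that $a\notin\cI$, or that $a=0$ and $p>0$. If the ratio is bounded, we have shown that $|Gf|_{a,R}\lesssim A$. Fatou's lemma and ellipticity then give $\eta=0$. So \eqref{eq:main} is proved except when $0<a\in\cI$, which we now assume.

Fix $f\in\CIc(X^\circ)$ and let $v=Gf$. By \eqref{eq:corners}, $S_a\lesssim A_a$. For $t\leq T$ beyond the support of $f$, \eqref{eq:c} gives
\begin{equation}\label{eq:cfinal}
|c_a(t)-c(v)|\lesssim e^{-\ep t}A_a.
\end{equation}
For fixed $t$, as $\sigma\downarrow0$, $c_a(t)/A$ tends to a fixed non-zero multiple of the Wronskian of $\Pi G_*f$ and $e^{at}$.

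Suppose that the ratio is $\gtrsim T$. Divide \eqref{eq:cfinal} by $|\sigma|^{-a}B$, let $\sigma\downarrow0$, and then let $t\to\infty$. By \eqref{eq:ell} we get $\ell(f)=0$. So \eqref{eq:lower} and \eqref{eq:upper} prove \eqref{eq:main}.

Suppose that the ratio is bounded. By \eqref{eq:near}, $G_*f\in\cA^{a-}$. By (Z2), $G_*f\in\theta r^{-a}\phi_f+\cA^{a+}$ with $\phi_f\in\Ker(\Lambda-a)$. Dividing \eqref{eq:cfinal} by $A$ and taking the same two limits shows that $\lim_{\sigma\downarrow0}c(v)/A$ is a fixed non-zero multiple of $\phi_f$.

If the ratio is $\lesssim T^{-1}$, this limit is $0$. So $\eta=0$, and \eqref{eq:upper} matches \eqref{eq:lower}. If the ratio is $\asymp1$, then $\eta=1$ exactly when $\ell\neq0$. For $\ell=0$ the bounds again match. For $\ell(f)\neq0$, \eqref{eq:ell} and \eqref{eq:cfinal} give $|c_a(t)|\gtrsim A$ on $[T/2,T]$, uniformly in $\arg\sigma$. Hence
$$
T^{1/2}A\lesssim\|r^av\|_{H^1(\rho\leq1)}\lesssim\|v\|_{s,a}+1,
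$$
which matches the first bound in \eqref{eq:upper}. This completes the proof of Theorem~\ref{thm:main}.

\section{Bound states and half-bound states}\label{sec:states}

We now compute the exponents in the cases stated in the introduction. An element of $\cB$ whose series contains only positive powers of $z$ is a combination of the $J_\nu$, and so is log-free. By \eqref{eq:lowest}, it follows that $\kappa=0$ whenever $\mu<0$.

\begin{proof}[Proof of Corollary~\ref{cor:regular}]
By (Z2), $L$ is injective on $\cA^b$ for $b>-\nu_0$, so $\mu\leq-\nu_0$. By (Z1), it is surjective for non-indicial $b<\nu_0$. We can therefore correct $\theta r^{\nu_0}\phi$, with $0\neq\phi\in\Ker(\Lambda-\nu_0)$, to a null solution $u_0\neq0$. We then solve successively for $u_k\in\cA^{(-\nu_0-k)-}$. Thus $\mu=-\nu_0$ and $\kappa=0$. The same recursion with a source gives $m=0$. So $A\asymp1$ and $B=|\sigma|^{\nu_0}$.
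\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spectral}]
Suppose that $u_0$ has exponent $b$ and begins a homogeneous formal solution of rate $\gamma$. Then $\gamma\leq b$. If $b>1$, then also $\gamma\leq2-b$, since otherwise $\|ru_0\|^2=\la Lu_2,u_0\ra=0$. Hence $\mu\leq\gamma_0:=1-\dist(1,\cE)$.

Conversely, let $u_0$ have exponent in $[\gamma_0,2-\gamma_0]$, and set the odd terms equal to zero. For even $k\geq2$, the equation $Lu_k=r^2u_{k-2}$ is solvable in $\cA^{(\gamma_0-k)-}$ if $r^2u_{k-2}$ annihilates the null solutions of exponent $>k-\gamma_0$. These lie in $\cA^1\subset\cA^{\gamma_0-k+2}$, and $\la r^2\cdot,\cdot\ra$ is positive definite on them. So we can meet the condition by adding one of them to $u_{k-2}$. This leaves $u_0\neq0$, and therefore $\mu=\gamma_0$.

If $\mu=1$, the first entry $u_0\neq0$ of a $1$-chain has exponent $1$, by the first paragraph. Its profile therefore contains $Y_1$, and $\kappa=1$. If $\mu=0$, the only possible logarithm comes from $Y_0$, and it is absent exactly when $u_0$ is bounded. With the construction above, this gives the stated criterion for $\kappa$.

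Suppose that $0$ is an $L^2$-eigenvalue. Along $\arg\sigma=\frac\pi4$, the operator $-\sigma^2P(\sigma)^{-1}$ tends strongly to the eigenprojection. By \eqref{eq:local} and Lemma~\ref{lem:Z}, $A\asymp|\sigma|^{-2}$. As $|\sigma|^{-2\mu}T^q=o(|\sigma|^{-2})$, we get $m=2$. The limit of $\sigma^2Z_f$ is independent of $\arg\sigma$, which identifies $P_*$.

Otherwise all exponents are $\leq1$, so $\mu=\max\cE$. Then $L$ is surjective on $\cA^{(-\mu-k)-}$ for all $k\geq0$. So each $f$ is the source of a $(-\mu)$-chain starting at $k=0$. For $\mu=1$ its profile has only positive powers and is log-free. For $\mu=0$ the correction in Section~\ref{subsec:numbers} creates no negative indices, by \eqref{eq:lowest}. Thus $m=0$. Finally, if $\mu>0$, the range of $G_*$ is a non-zero subspace of $\Ker L$, while $\Ker L\cap\cA^\mu=0$. The same holds for the conjugate family, so $\eta=1$ at $|a|=\mu$.
\end{proof}

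\begin{proof}[Proof of Proposition~\ref{prop:index}]
The bound follows Pontryagin's argument for Jordan chains in a space with an indefinite inner product. We may assume $p>2$. There are $u_k\in\cA^{(p/2-k)-}$, $0\leq k<p$, with $u_0\neq0$ and $(\bL U)_k=0$. Indeed, if $p=2\mu$ we use a homogeneous $\mu$-chain. If $p=m$ we use $u_k=v_{k-m}$, for an $f$ with $v_{-m}\neq0$.

For $i+k<p$ put $e_{ik}=\la Lu_i,u_k\ra+\la ru_{i-1},ru_{k-1}\ra$. For $i\geq1$, the equations and the symmetry of $L,L_1$ give
$$
e_{ik}=\la u_{i-1},-L_1u_k+r^2u_{k-1}\ra+\la ru_{i-2},ru_k\ra=e_{i-1,k+1}.
$$
As $e_{0k}=0$, all the $e_{ik}$ vanish. Given numbers $c_i$, $1\leq i<p/2$, put $w_k=\sum_ic_iu_{i-k}$. Then $\la Lw_k,w_k\ra=-\|rw_{k+1}\|^2$ for all $k\geq0$. If $w_1=0$, then $w_k=0$ for all $k\geq1$, which forces all $c_i=0$ since $u_0\neq0$. So $L$ is negative definite on a subspace of $\cA^0$ of dimension $\geq p/2-1$. After cutting off, the min-max principle gives $d\geq p/2-1$.

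For the example we use the Euclidean pairing. The well $\Delta-c^21_{|z|<1}$ has a decaying null solution of angular momentum $k$ exactly when $J_{\nu_0+k-1}(c)=0$. By interlacing of Bessel zeros, the smallest such $c>0$ has only $k=0$, and the next has only $k=1$. This ordering persists when the well is slightly smoothed. We obtain a radial $V\in\CIc$ for which $P=\Delta+V$ has one negative eigenvalue. Its decaying null solutions are spanned by $z_iF(|z|)$, with $F>0$.

We work with functions invariant under rotations about the $z_1$-axis, and parity refers to $z_1$. The only obstruction to solving $Pu=f$ is then the odd function $u_0=z_1F$. Approximating the ground state in $\Hb^{0,1}$, choose a real even $f\in\CIc(\{z_1\neq0\})$ with $\la P^{-1}f,f\ra<0$. Scale it so that $\la P^{-1}f,f\ra=-\|u_0\|^2$.

Put $Q=f/u_0$, which is odd, and $u_1=-P^{-1}f$, which is even. Then $u_0-Qu_1$ is orthogonal to $u_0$, so it equals $Pu_2$ with $u_2$ odd. Next, $u_1-Qu_2$ is even, so it equals $Pu_3$. Since $\nu_0>4$, we have $u_0,u_1\in\Hb^{\infty,3}$ and $u_2,u_3\in\Hb^{\infty,1}$. Hence
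$$
P(\sigma)(u_0+\sigma u_1+\sigma^2u_2+\sigma^3u_3)=O(|\sigma|^4)\quad\text{in }\Hb^{\infty,1}.
$$
Theorem~\ref{thm:main} with $l=-1$ gives $p\geq4$, and the first part gives $p=4$.
\end{proof}

\end{document}
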